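\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\bk{\mathbf{k}}
\def\eps{\varepsilon}
\def\cyc{\mathrm{cyc}}
\def\mk{\mathrm{mk}}
\def\Im{\mathrm{Im}\,}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The Nonlinear Stochastic Wave Equation with Fractional Noise:
a renormalized solution in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the stochastic wave equation with an arbitrary smooth multiplicative coefficient $\sigma(u)$, driven by a Gaussian noise which is fractional in time with index $H>1/2$ and homogeneous in space. For Riesz, Bessel and white spatial covariances, we prove that the Balan--Tudor condition for the linear equation also suffices for the nonlinear one, in every dimension. After one explicit counterterm is subtracted, the regularized solutions converge, locally in time, to a H\"older continuous random field. The counterterm is nonlocal. It can be replaced by $C_\eps\sigma\sigma'(u)$ when the H\"older exponent exceeds $1/4$, and omitted when it exceeds $1/2$.
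\end{abstract}

\section{Introduction}

The stochastic wave equation
\begin{equation}\label{wave}
\frac{\partial^2u}{\partial t^2}=\Delta u+\sigma(u)\dot W+\beta(u),\qquad t>0,\ x\in\bR^d,
\end{equation}
has a satisfactory theory when the Gaussian noise is white in time and spatially homogeneous. Dalang \cite{D99} proved that, for $d\le3$ and Lipschitz coefficients, (\ref{wave}) has a random field solution as soon as the linear equation ($\sigma\equiv1$, $\beta\equiv0$) has one. Conus and Dalang \cite{CD08} extended this to $d\ge4$, where the fundamental solution $G$ is no longer a measure.

These proofs use martingales, so they do not apply to a noise with covariance
\begin{equation}\label{noise}
E[\dot W(t,x)\dot W(t',x')]=H(2H-1)|t-t'|^{2H-2}f(x-x'),\qquad \tfrac12<H<1.
\end{equation}
Let $\mu$ be the spectral measure of $f$. Balan and Tudor \cite{BT10} showed that the linear equation with this noise has a solution if and only if
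\begin{equation}\label{BT}
\int_{\bR^d}\Big(\frac1{1+|\xi|^2}\Big)^{H+1/2}\mu(d\xi)<\infty.
\end{equation}
Their result was intended as a first step towards (\ref{wave}). It raises the question whether Dalang's theorem has a fractional counterpart: is (\ref{BT}) enough for the nonlinear equation?

Most later work concerns $\sigma(u)=u$. In the Skorohod sense this equation was solved in \cite{B12,BS17}, and Chen, Deya, Song and Tindel \cite{CDST1} proved that (\ref{BT}) is necessary and sufficient for $d\le3$. The Stratonovich equation was treated in \cite{CDST2} for $d\le2$. X.~Chen \cite{XC25} then found the sharp condition for $d\le3$, which is (\ref{BT}) with the exponent $H$ in place of $H+1/2$; see \cite{LC26} for the second moment. Chapouto, Li and Oh \cite{CLO26} developed a pathwise theory on the torus, with polynomial drift and linear noise coefficient. For a general $\sigma$, Quer-Sardanyons and Tindel \cite{QT07} used Young integration in dimension $d=1$. We know of no published result for a non-affine $\sigma$ in dimension $d\ge2$, and existence for nonlinear $\sigma$ is listed as an open problem in \cite{BHWXY}.

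The result of \cite{XC25} shows that the ordinary product $\sigma(u)\dot W$ must be renormalized if one wants to reach (\ref{BT}). Let $\dot W^\eps$ be a smoothed noise, with covariance $\gamma^\eps$. The Malliavin trace which separates $\sigma(u)\dot W^\eps$ from the Wick product begins with the term
\begin{equation}\label{counter}
\sigma'(u(z))\int_{\{t'\ge0\}}G(z-z')\gamma^\eps(z-z')\sigma(u(z'))\,dz',\qquad z=(t,x).
\end{equation}
We prove that nothing else has to be subtracted. For Riesz, Bessel and white spatial covariances, in every dimension and for all smooth $\sigma$ and $\beta$, the equations corrected by (\ref{counter}) converge under (\ref{BT}), locally in time. For $d\le2$ the same holds for every non-negative covariance $f$. In a smaller range, which still goes beyond that of \cite{XC25}, one can replace (\ref{counter}) by the local term $C_\eps\sigma\sigma'(u)$, familiar from the heat equation \cite{HP15}.

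The proof has two parts. First we bound every term of the perturbation series, expanded around the solution driven by the low frequencies of the noise. This is a power counting argument in the tradition of \cite{W60,H66}. Plain power counting fails for one family of subdiagrams. We recover the missing power from the ordering of the times, which is also exploited in \cite{XC25}, and from the transversality of two spheres in $\bR^d$.

Second, we pass from bounds of finite order to the solution itself. We split the noise into independent frequency bands and attach a complex parameter to each. Every monomial which is needed to build an accurate approximate solution has a gap between its scales. Above the gap we use the diagram bounds, and below it Cauchy's formula. Newton's method then produces the solution. Induction on frequencies with conditioning on the lower ones comes from \cite{Br21,DNY22}, and the replacement of smooth coefficients by analytic ones from \cite{M66}. For analyticity and convergent expansions in parabolic equations, see \cite{K16,Du21}.

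Section 2 introduces the regularized equations and two deterministic lemmas. Section 3 states the main result (Theorem \ref{main}) and carries out the induction. Section 4 bounds the Taylor coefficients, using the integrals estimated in Section 5. Appendix A collects elementary inequalities, and Appendix B treats the local counterterm.

\section{The Basics}

Frequencies in $\bR^{1+d}$ are denoted by $p$ or $\zeta$, with components $(\tau,\xi)$. We write $e_p(z)=e^{ip\cdot z}$ and $\jp p=(1+|p|^2)^{1/2}$.

The noise (\ref{noise}) is the centered stationary Gaussian distribution on $\bR^{1+d}$ with spectral measure $\nu=c_H|\tau|^{1-2H}d\tau\,\mu(d\xi)$, where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. We assume that, for some $\alpha\in[0,d-1]$,
\begin{equation}\label{hyp}
\mu(\{\xi':|\xi'-\xi|\le1\})\le C\jp\xi^{-\alpha}\qquad\mbox{for all }\xi\in\bR^d.
\end{equation}
(A measure with faster decay satisfies this with $\alpha=d-1$.) We put
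$$s=\tfrac12(\alpha-d+2H+1).$$

Fix a smooth non-increasing function $\theta$ on $\bR$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. From now on $G$ is defined by
$$\cF G(t,\cdot)(\xi)=1_{\{t>0\}}\theta(t)\frac{\sin(t|\xi|)}{|\xi|}.$$
Only times in $[0,1]$ will matter, so $\theta$ does not affect Duhamel's formula. A kernel and its convolution operator are denoted by the same letter. Functions defined for $t\ge0$ are extended by zero when such an operator is applied.

Let $\rho$ be a real function on $\bR^{1+d}$ with $\hat\rho\in C_0^\infty$ and $\hat\rho(0)=1$. Let $\dot W^\eps=\hat\rho(\eps D)\dot W$, and let $\gamma^\eps$ be its covariance function. We consider three cases:
\begin{itemize}
\item[(a)] $s>0$, and $K^\eps=\gamma^\eps\cdot G$ (the pointwise product of the kernels);
\item[(b)] $s>1/4$, and $K^\eps=C_\eps\,\mathrm{Id}$ with $C_\eps=\langle G,\gamma^\eps\rangle$;
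\item[(c)] $s>1/2$, and $K^\eps=0$.
\end{itemize}
Let $\sigma,\beta\in C^\infty(\bR)$. The regularized equation is
\begin{equation}\label{reg}
\frac{\partial^2u_\eps}{\partial t^2}=\Delta u_\eps+\sigma(u_\eps)\dot W^\eps+\beta(u_\eps)-\sigma'(u_\eps)K^\eps\sigma(u_\eps),
\end{equation}
with fixed smooth deterministic initial data. If $\gamma=\int e_\zeta\,\nu'(d\zeta)$, then
\begin{equation}\label{Krep}
(\gamma\cdot G)\phi=\int e_\zeta\,G(e_{-\zeta}\phi)\,\nu'(d\zeta).
\end{equation}
Hence the energy inequality applies to (\ref{reg}), which has at most one smooth solution in each cone $Q_{T,R}=\{0\le t\le T,\ |x|\le R-t\}$.

We now localize. Fix $R$, and let $U$ be the free wave with the given data. Take $\chi,\chi_1\in C_0^\infty(\bR^d)$ with $\chi=1$ on $\{|x|\le R\}$ and $\chi_1=1$ on the support of $\chi$. Take $\chi_2\in C_0^\infty(\bR)$ equal to $1$ on $[-1,1]$. We write $u=U+w$ and replace $\sigma(u)$ by $\chi(x)\chi_2(w)\sigma(U(z)+w)$. We denote this function simply by $\sigma(w)$, with primes for derivatives in $w$, and we treat $\beta$ in the same way. A real solution of the localized equation with $|w|<1$ gives a solution of (\ref{reg}) in $Q_{T,R}$.

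For $0<\kappa\le1$, let $\sigma_\kappa$ and $\beta_\kappa$ be obtained by applying the Fourier multiplier $\theta(\kappa|D_w|)$. They are entire in $w$ and real for real $w$. On the strip $|\Im w|\le2\kappa$, all their derivatives are bounded uniformly in $\kappa$. On the same strip, for $\kappa'\ge\kappa$ and every $m$,
\begin{equation}\label{smooth}
\sigma_\kappa-\sigma_{\kappa'}=O(\kappa'^m),\qquad \beta_\kappa-\beta_{\kappa'}=O(\kappa'^m),
\end{equation}
together with all derivatives. Likewise $\sigma-\sigma_\kappa$ and $\beta-\beta_\kappa$ are $O(\kappa^m)$ for real $w$.

Next we split the noise. Let $N_h=2^{2^h}$ and
$$\varphi_0(\zeta)=\theta(|\zeta|/N_0),\qquad \varphi_h(\zeta)=\theta(|\zeta|/N_h)-\theta(|\zeta|/N_{h-1})\quad(h\ge1).$$
On an enlarged probability space, $\dot W$ is a sum of independent Gaussian fields with spectral measures $\varphi_h\nu$. For $\eps\in[0,1]$, we let $\dot W_h$ be the image of the $h$-th field under $\hat\rho(\eps D)$. Its spectral measure is $\nu_h=\varphi_h|\hat\rho(\eps\cdot)|^2\nu$. Its covariance $\gamma_h$ defines an operator $K_h$ as in (a), (b) or (c). We suppress $\eps$, since all estimates will be uniform in it. For $\lambda\in\bC^{g+1}$, we study on $[0,T]\times\bR^d$, $T\le1$, the equation
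\begin{equation}\label{fix}
w=\Phi(w):=GF(w),\qquad F(w)=\beta(w)+\sum_{h=0}^g\big[\lambda_h\sigma(w)\dot W_h-\lambda_h^2\sigma'(w)K_h\sigma(w)\big].
\end{equation}
Its coefficients will be either $(\sigma_\kappa,\beta_\kappa)$, or $(\sigma,\beta)$ with $\lambda$ and $w$ real.

Fix $\vartheta\in(0,s)$, $r=d+1$ and $J=r+d+4$. Let $Y_j$ be the algebra of functions with $\partial_t^iw\in C([0,T];H^{r+j-i})$ for $0\le i\le j$. Let
$$Y=Y_0\cap C^\vartheta([0,T]\times\bR^d),\qquad Y^\sharp=L^1(\bR^{1+d},\jp p^{-J}dp;Y).$$
The operator $G$ maps $Y_j$ to $Y_{j+1}$, and it maps $Y_0$ to $Y_1\subset Y$ with norm $O(T)$. An element of $Y_{3J}$ with bounded support extends to a function in $C_0^{J+1}(\bR^{1+d})$: continue it by its Taylor polynomials in $t$ at both endpoints, and cut off. None of the constants involved depends on $T$.

The derivative of $F$ at $w$ has the form $L\phi=b_0\phi+b_1K(b_2\phi)$, where $K=\sum_h\lambda_h^2K_h$. The Volterra operator $1-GL$ is always invertible. With $f_p=\chi_1e_p$, we set
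$$w^\sharp=(w^\sharp_p)_p\in Y^\sharp,\qquad w^\sharp_p=(1-GL)^{-1}Gf_p.$$
Solutions of (\ref{fix}) in $Y$ are unique, by Gronwall's lemma. By the implicit function theorem, they persist under small changes of $\lambda$, $\dot W_h$ and $K_h$, and $(w,w^\sharp)$ is holomorphic in $\lambda$ when the coefficients are entire. The norm of a pair is always taken in $Y\times Y^\sharp$.

We say that (\ref{fix}) has {\em size $N$} if $N_g\le N$, all $|\lambda_h|\le N$, and
\begin{equation}\label{size}
\sum_{h\le g}\|\dot W_h\|_{C^{r+3J}([0,1]\times\mathrm{supp}\,\chi_1)}<N^{C_0}.
\end{equation}
Since $\nu_h$ has mass $O(N_h^{d+1})$ and is supported in $|\zeta|\le2N_h$, we can fix $C_0=C_0(d)$ so that, for $N=N_g$ large, (\ref{size}) fails with probability at most $1/N_g$.

{\em In a power $N^C$, the exponent always depends only on $d$. The number $N$ is large enough to absorb fixed multiplicative constants.} For an equation of size $N$ and $j\le3J$, the chain rule and (\ref{Krep}) show that $\Phi$ and its first two derivatives, as maps from $Y_j$ to $Y_{j+1}$, are bounded by a power $N^C$ on each set $\{\|w\|_{Y_j}\le N^{C'},\ |\Im w|\le2\kappa\}$.

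\begin{lemma}\label{linear}
Suppose that (\ref{fix}) has size $N$, that $\|w\|_{Y_{3J}}\le N^{C'}$, and that $|\Im w|\le2\kappa$. Then the norm of $(1-GL)^{-1}$, on $Y$ and on $L^2([0,T]\times\bR^d)$, is at most $N^C(1+\|w^\sharp\|_{Y^\sharp})$.
\end{lemma}

\noindent{\bf Proof:} Let $m=r+3J$. For $\phi$ in either space,
$$(1-GL)^{-1}\phi=\sum_{i\le m}(GL)^i\phi+(1-GL)^{-1}G\psi,\qquad \psi=L(GL)^m\phi.$$
Each factor $G$ gains one derivative, so $\|\psi\|_{Y_{3J}}\le N^C\|\phi\|$. Also $\psi=\chi_1\psi$. Extending $\psi$ and taking its Fourier transform, we get $\psi=\int c(p)f_p\,dp$ on $[0,T]\times\bR^d$, with $|c(p)|\le N^C\|\phi\|\jp p^{-J}$. The last term above is then $\int c(p)w_p^\sharp\,dp$. $\Box$

\vspace{2mm}
The {\em residual} of an arbitrary pair $(\tilde w,\tilde w^\sharp)\in Y\times Y^\sharp$ is
$$\cE(\tilde w,\tilde w^\sharp)=\Big(\tilde w-\Phi(\tilde w),\ \big(\tilde w_p^\sharp-D\Phi(\tilde w)\tilde w_p^\sharp-Gf_p\big)_p\Big).$$

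\begin{lemma}\label{newton}
There is $A=A(d)$ with the following property. Suppose that (\ref{fix}) has size $N$, that $\kappa\ge1/N$, and that
$$|\Im\tilde w|\le\kappa,\qquad \|(\tilde w,\tilde w^\sharp)\|\le N^{r+2},\qquad \|\cE(\tilde w,\tilde w^\sharp)\|\le N^{-A}.$$
Then (\ref{fix}) has a solution $w$ with $\|(w,w^\sharp)-(\tilde w,\tilde w^\sharp)\|\le1/N$.
\end{lemma}

\noindent{\bf Proof:} Let $w_1$ be obtained by applying $\Phi$ to $\tilde w$ exactly $3J$ times. Then $\|w_1\|_{Y_{3J}}\le N^C$. Both $\|w_1-\tilde w\|_Y$ and $\|\cE(w_1,\tilde w^\sharp)\|$ are at most $N^{C-A}$.

Let $M<\infty$ be the norm of $(1-D\Phi(w_1))^{-1}$ on $Y$. The second component of the residual gives $\|w_1^\sharp-\tilde w^\sharp\|\le MN^{C-A}$. By Lemma \ref{linear},
$$M\le N^C(1+N^{r+2}+MN^{C-A}),$$
so $M\le N^C$ if $A$ is large. The map
$$w\mapsto w-(1-D\Phi(w_1))^{-1}(w-\Phi(w))$$
is therefore a contraction of the ball of radius $N^{-A/2}$ around $w_1$. At its fixed point, $(1-D\Phi(w))^{-1}$ has norm at most $2M$. Hence $\|w^\sharp-\tilde w^\sharp\|\le N^{C-A/2}$. $\Box$

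\section{The nonlinear wave equation}

We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge1$, $H\in(1/2,1)$ and $\sigma,\beta\in C^\infty(\bR)$. Suppose that (\ref{hyp}) holds, and that we are in one of the cases (a), (b), (c). Let $R>0$, $\vartheta\in(0,s)$ and $\eta>0$.

Then there exist $T>0$, an event $\Omega_*$ with $P(\Omega_*)\ge1-\eta$, and a random field $u$ with paths in $C^\vartheta(Q_{T,R})$ on $\Omega_*$, such that for every $c>0$,
$$P\Big(\Omega_*\setminus\big\{u_\eps\mbox{ exists on }Q_{T,R}\mbox{ and }\|u_\eps-u\|_{C^\vartheta(Q_{T,R})}\le c\big\}\Big)\to0\quad\mbox{as }\eps\to0.$$
The limit does not depend on the mollifier: any finite family of functions $\rho$ can be treated with the same $T$, $\Omega_*$ and $u$.
\end{theorem}

\begin{example}
{\rm For the Riesz kernel, $\mu(d\xi)=|\xi|^{-\alpha}d\xi$. For the Bessel kernel, $\mu(d\xi)=\jp\xi^{-\alpha}d\xi$, and spatial white noise corresponds to $\alpha=0$. The conditions in (a), (b), (c) read
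$$\alpha>d-2H-1,\qquad \alpha>d-2H-\tfrac12,\qquad \alpha>d-2H.$$
The first one is (\ref{BT}), and it cannot be weakened. Indeed, let $\sigma\equiv1$ and $\beta\equiv0$. Then $u_\eps(t,x)$ is Gaussian, and when (\ref{BT}) fails its variance tends to infinity for each $t>0$, by Theorem 3.1 of \cite{BT10} and Fatou's lemma. The third condition is that of \cite{XC25}.}
\end{example}

\begin{example}
{\rm If $f\ge0$, then $\int e^{-|\xi'-\xi|^2}\mu(d\xi')=c\int\cos(\xi\cdot x)e^{-|x|^2/4}f(x)dx$ is largest at $\xi=0$. Thus (\ref{hyp}) holds with $\alpha=0$. For $d\le2$, case (a) therefore covers every such noise and every $H>1/2$. For $d=2$, which includes spatial white noise, the local counterterm suffices when $H>3/4$.}
\end{example}

\begin{remark}
{\rm The theorem is local in time and gives no moment bounds for $u$. The solution is characterized as the limit of (\ref{reg}), and it depends on which counterterm is used.

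We do not prove that $s>1/4$ is necessary in (b), but we expect it for the following heuristic reason. The difference between the counterterms in (a) and (b) contains a multiple of $\sigma'\sigma''(u(z))\int(\gamma^\eps\cdot G)(y)\,(u(z-y)-u(z))^2dy$. The scale $|y|$ contributes $|y|^{4s-1}$ to this integral. For $s\le1/4$ it should thus diverge, with a coefficient that depends on the past of the solution.}
\end{remark}

The proof uses a number $\delta\in(0,1)$ given by Proposition \ref{taylor}, and numbers $\varsigma\in(0,1)$ and $n\ge1$ given by Lemma \ref{gap}. For $g\ge n$, put
$$\varrho_{h,g}=N_h^{\delta(1+2^{\varsigma(h-g)})/12},\qquad \kappa_g=N_{g-n}^{-\delta/4},$$
$$D_g=\{\lambda\in\bC^{g+1}:\ \lambda_h=1\mbox{ for }h\le g-n,\quad|\lambda_h|\le\varrho_{h,g}\mbox{ for }g-n<h\le g\}.$$
The radii decrease as $g$ grows, so $D_g$ projects into $D_{g-1}$. Let $w_g(\lambda)$ be the solution of (\ref{fix}) with the bands $0,\dots,g$ and the coefficients $(\sigma_{\kappa_g},\beta_{\kappa_g})$.

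Given $g_0\ge n$ and $T$, we set $w_{g_0-1}=0$ and $\Omega_{g_0-1}=\Omega$. For $g\ge g_0$, let $\Omega_g$ be the part of $\Omega_{g-1}$ on which (\ref{size}) holds with $N=N_g$, the solution $w_g(\lambda)$ exists for all $\lambda\in D_g$, and
\begin{equation}\label{ind}
\sup_{D_g}\|(w_g,w_g^\sharp)\|<N_g^{r+1},\qquad \sup_{D_g}\|w_g-w_{g-1}\|_{C^\vartheta}<2N_g^{-\delta/4}.
\end{equation}
This event depends only on $\dot W_0,\dots,\dot W_g$.

\begin{proposition}\label{step}
For every sufficiently large $g_0$ there is $T>0$ such that, for all $\eps\in[0,1]$ and $g\ge g_0$,
$$P(\Omega_{g-1}\setminus\Omega_g)\le N_g^{-\delta/8}.$$
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}:} We restore the index $\eps$ and take $\lambda=(1,\dots,1)$. Choose $g_0$ so large that $\Omega^\eps_\infty=\bigcap_g\Omega_g^\eps$ has probability at least $1-\eta$, and that $\sum_{g\ge g_0}2N_g^{-\delta/4}\le1/2$. On $\Omega^\eps_\infty$, the functions $w_g^\eps$ converge in $C^\vartheta$ to a limit $w^\eps$ with $|w^\eps|\le1/2$, at a rate which does not depend on $\eps$.

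Let $\eps>0$. For large $g$, the bands above $g$ vanish. With the original coefficients $(\sigma,\beta)$, equation (\ref{fix}) is then the localized form of (\ref{reg}). The pair $(w_g^\eps,w_g^{\eps\sharp})$ has residual at most $N_g^{-A}$ for this equation, because $\kappa_g$ is a fixed negative power of $N_g$. By Lemma \ref{newton} and uniqueness, the equation has a solution, and it equals $w^\eps$. This solution is smooth, since $\Phi$ gains a derivative. Hence $u_\eps=U+w^\eps$ on $Q_{T,R}$.

Now fix $g$ and let $\eps\to0$. For $h\le g$, the fields $\dot W^\eps_h$ converge in probability in every local $C^m$ norm, and the operators $K_h^\eps$ converge in norm. The sets $D_h$ are compact, and the inequalities defining $\Omega_g$ are strict. Therefore $P(\Omega_g^0\setminus\Omega_g^\eps)\to0$, and $w_g^\eps\to w_g^0$ in $Y$ in probability on $\Omega_g^0$. By Proposition \ref{step},
$$\limsup_{\eps\to0}P(\Omega^0_\infty\setminus\Omega^\eps_\infty)\le\sum_{h>g}N_h^{-\delta/8}.$$
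Letting $g\to\infty$ proves the theorem with $\Omega_*=\Omega^0_\infty$ and $u=U+w^0$. Once $g_0$ and $T$ are fixed, neither of these involves $\rho$.

To return to the original probability space, replace $\Omega_*$ by $\{P(\Omega_*\mid\dot W)>0\}$. The $u_\eps$ are functions of $\dot W$, so they converge in probability on this event too. $\Box$

\vspace{3mm}
The next estimate is proved in Section 4. For a pair, we write
$$\tn{(w,w^\sharp)}=\|w\|_{C^\vartheta}+N_g^{-r}\|(w,w^\sharp)\|.$$

\begin{proposition}\label{taylor}
There are $\delta>0$ and $C_1=C_1(d)$ with the following property. Let $l<g$, with $l$ large, and fix $\dot W_h$ and $\lambda_h$ for $h\le l$. Suppose that the equation with these bands and the coefficients $(\sigma_\kappa,\beta_\kappa)$ has size $N_l$. Suppose also that it has a solution $\bar w$ with $|\Im\bar w|\le2\kappa$ and $\|(\bar w,\bar w^\sharp)\|\le2N_l^{r+1}$.

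Add the bands $l+1,\dots,g$. Let $(w_\bk,w_\bk^\sharp)$ be the Taylor coefficient of $\prod_{h>l}\lambda_h^{k_h}$ in $(w,w^\sharp)$, and let $k=\sum_{h>l}k_h\ge1$. Then, averaging over the added bands,
$$E\tn{(w_\bk,w_\bk^\sharp)}\le C_k\,N_l^{C_1k}\prod_{h>l}N_h^{-\delta k_h},$$
where $C_k$ does not depend on $l,g,T,\kappa$ or $\eps$.
\end{proposition}

This bound is useful only if the added bands lie, on average, far above $l$. We now show that such an $l$ can be found for every monomial we need. For $\bk=(k_h)_{g-n<h\le g}$, put
$$S_l=\sum_{h>l}k_h2^h,\qquad |\bk|_*=\sum_h\pi_hk_h,$$
where
$$\pi_h=\log_2\frac{\varrho_{h,g-1}}{\varrho_{h,g}}=\frac\delta{12}(2^\varsigma-1)\,2^h\,2^{-\varsigma(g-h)}.$$

\begin{lemma}\label{gap}
Given $A'>0$, there are $\varsigma\in(0,1)$ and $n$ such that every $\bk$ with $k_g\ge1$ and $|\bk|_*\le A'2^g$ has an index $l\in[g-n,g-1]$ for which
\begin{equation}\label{gapineq}
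C_12^l\sum_{h>l}k_h\le\frac\delta4S_l.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Let $c=\delta/(8C_1)$. Choose an integer $m\ge1$ with $2^{-m}\le c$, and then $\varsigma$ with $2^{\varsigma m}<1+c$. Since
$$2^l\sum_{h>l}k_h\le S_l-S_{l+m}+2^{-m}S_l,$$
inequality (\ref{gapineq}) holds whenever $S_l\le(1+c)S_{l+m}$.

Let $n=1+im$, and suppose that this last inequality fails for each of $l=g-1-m,\dots,g-1-im$. As $S_{g-1}\ge2^g$, we obtain $S_{g-n}\ge(1+c)^i2^g$. On the other hand, $|\bk|_*\le A'2^g$ gives $S_{g-n}\le C2^{\varsigma n}2^g$, with $C$ independent of $n$. For large $i$ these two bounds are incompatible. $\Box$

\vspace{3mm}
\noindent{\bf Proof of Proposition \ref{step}:} For an equation of size $N$, let $N^{C_2}$ be a bound for the residual of all pairs with norm at most $N^{r+2}$ and $|\Im\tilde w|\le2\kappa$. We apply Lemma \ref{gap} with $A'=2(A+C_2+1)$. This fixes $\varsigma$ and $n$. We then take $g_0$ large.

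For the finitely many $g<g_0+n$, the bound (\ref{size}) implies (\ref{ind}) if $T$ is small. This follows by contraction, since $G:Y_0\to Y$ has norm $O(T)$. We fix such a $T$.

Let $g\ge g_0+n$ and $N=N_g$. All equations below have the coefficients $(\sigma_{\kappa_g},\beta_{\kappa_g})$, and $\lambda_h=1$ for $h\le g-n$. The other $n$ variables range over the polydisc
$$\tilde D=\{|\lambda_h|\le\varrho_{h,g-1},\ g-n<h\le g\}\supset D_g.$$

{\em Step 1: the lower levels.} Let $g-n\le l<g$ and $\lambda\in\tilde D$. The function $w_{g-n}(1,\dots,1)$ is real. Hence, on $\Omega_l$,
$$|\Im w_l|\le\sum_{h>g-n}2N_h^{-\delta/4}\le\kappa_g/2.$$
The number $\kappa_l$ is at most a fixed negative power of $N$. By (\ref{smooth}), replacing $\kappa_l$ by $\kappa_g$ in the coefficients produces a residual smaller than $N^{-A}$. Lemma \ref{newton} yields a solution $\bar w_l(\lambda)$ of the new equation with the bands $0,\dots,l$, and
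$$\|(\bar w_l,\bar w_l^\sharp)-(w_l,w_l^\sharp)\|\le1/N.$$
This solution satisfies the hypotheses of Proposition \ref{taylor}.

{\em Step 2: the new coefficients.} On $\Omega_{g-n}$, the solution with the bands $0,\dots,g$ exists when the $n$ variables are near $0$. Let $(w_\bk,w_\bk^\sharp)$ denote its Taylor coefficients, and let
$$\cI=\{\bk:k_g\ge1,\ |\bk|_*\le A'2^g\}.$$
Since $\pi_h\ge c2^g$, with $c>0$ independent of $g$, the cardinality of $\cI$ and the degrees of its elements are bounded independently of $g$.

Let $\bk\in\cI$, and take $l$ from Lemma \ref{gap}. On $\Omega_l$, we first extract the coefficient of $\prod_{h>l}\lambda_h^{k_h}$, expanding around $\bar w_l(\lambda)$. We then apply Cauchy's formula in the variables $\lambda_h$, $g-n<h\le l$, on the circles $|\lambda_h|=\varrho_{h,g-1}$. At each point of these circles we use Proposition \ref{taylor}, conditionally on $\dot W_0,\dots,\dot W_l$. Since $\varrho_{h,g-1}\le N_h^{\delta/4}$, inequality (\ref{gapineq}) gives
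$$E\big[1_{\Omega_l}\tn{(w_\bk,w_\bk^\sharp)}\big]\prod_h\varrho_{h,g-1}^{k_h}\le C\,2^{\delta S_l/4}\,2^{-\delta S_l}\,2^{\delta S_l/4}\le CN^{-\delta/2}.$$
By Markov's inequality, on $\Omega_{g-1}$ minus an event of probability at most $N^{-\delta/8}$, we have (\ref{size}) and
\begin{equation}\label{newterms}
\sum_{\bk\in\cI}\tn{(w_\bk,w_\bk^\sharp)}\prod_h\varrho_{h,g-1}^{k_h}\le N^{-\delta/4}.
\end{equation}

{\em Step 3: the new solution.} Assume these two bounds, and define on $\tilde D$
$$(\tilde w,\tilde w^\sharp)=(\bar w_{g-1},\bar w_{g-1}^\sharp)+\sum_{\bk\in\cI}(w_\bk,w_\bk^\sharp)\lambda^\bk.$$
This pair has norm at most $2N^r$, and $|\Im\tilde w|\le\kappa_g$. Its residual $\cE$ is therefore holomorphic and bounded by $N^{C_2}$ on $\tilde D$.

The pair has the same Taylor coefficients as the true solution for all indices with $|\bk|_*\le A'2^g$. This set of indices is stable under decreasing $\bk$, so the corresponding coefficients of $\cE$ vanish. On the smaller polydisc $D_g$, Cauchy's estimates give
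$$\|\cE\|\le N^{C_2}\sum_{|\bk|_*>A'2^g}2^{-|\bk|_*}\le N^{C_2-A'/2}\prod_h(1-2^{-\pi_h/2})^{-1}\le N^{-A}.$$
By Lemma \ref{newton}, $w_g$ exists on $D_g$, and $(w_g,w_g^\sharp)$ lies within $1/N$ of $(\tilde w,\tilde w^\sharp)$. Together with Step 1 and (\ref{newterms}), this proves (\ref{ind}). $\Box$

\section{The Taylor coefficients}

In this section we prove Proposition \ref{taylor}. Fix $\vartheta'\in(\vartheta,s)$ and put $a_1=d-\alpha\in[1,d]$. For $a_0\in(2-2H,1)$, let
$$b=a_0+a_1-1,\qquad s_0=1-b/2,\qquad a_2=\max(a_1-2,0).$$
As $a_0\downarrow2-2H$, we have $s_0\uparrow s$. We choose $a_0$ so that $s_0>\vartheta'$, and so that $s_0>1/4$ in case (b) and $s_0>1/2$ in case (c). Note that $a_0+a_2<1$. Finally, $\delta>0$ is taken small in terms of these numbers. In particular,
$$2-2H+8\delta\le a_0,\qquad 13\delta\le\min(s_0-\vartheta',\ 2s_0/3),$$
and $13\delta\le1-2b/3$ in cases (b) and (c). We shall use the weights
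$$\omega(p)=\jp{|\tau|-|\xi|}^{-1},\qquad \mathsf m(\zeta)=\jp\tau^{a_0-1-\delta}\jp\xi^{a_1-d-\delta}.$$
By Lemma \ref{green}, $|\hat G(p)|\le C\jp p^{-1}\omega(p)$.

\vspace{2mm}
\noindent{\bf Proof of Proposition \ref{taylor}:} Write $N=N_l$. Let $\bar F$ be the nonlinearity formed with the bands $0,\dots,l$, and let $L=D\bar F(\bar w)$. From $\bar w=\Phi(\bar w)$ we get $\|\bar w\|_{Y_{3J}}\le N^C$. Each coefficient in the Taylor expansion of $F$ at $\bar w$ thus has an extension in $C_0^{J+1}(\bR^{1+d})$ with norm at most $C_kN^C$. We fix these extensions. By causality, they do not affect the values on $[0,T]$.

{\em Step 1: the linearized operator.} We let the extended coefficients of $L$ vanish outside $[-t_0,T+t_0]$, where $t_0=N^{-C}$ is so small that $GL$ has norm at most $1/2$ on each of the two added intervals. On $L^2(\bR^{1+d})$, the operator $1-GL$ is block triangular with respect to the time intervals cut out by $-t_0,0,T,T+t_0$. Lemma \ref{linear} controls the middle block. Hence $(1-GL)^{-1}$ has norm at most $N^C$.

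Put $V=L(1-GL)^{-1}$, so that
$$(1-GL)^{-1}G=G+GVG.$$
Derivatives commute with $G$ and $K_h$, and
$$[\partial,(1-GL)^{-1}]=(1-GL)^{-1}G[\partial,L](1-GL)^{-1}.$$
The commutators of $V$ with up to $J$ derivatives therefore have norm at most $N^C$. Moreover, $V$ begins and ends with multiplication by compactly supported functions. Testing the commutators on plane waves, we obtain
\begin{equation}\label{Vbound}
\Big|\int e_{-p}\,Ve_{p'}\,dz\Big|\le N^C\jp{p-p'}^{-J}.
\end{equation}

{\em Step 2: trees.} To treat $w$ and $w^\sharp$ together, add a source $yf_{p_*}$ to $F$. Then $w^\sharp_{p_*}$ is the derivative of the solution at $y=0$. The difference $\phi=w-\bar w$ satisfies
\begin{align*}
\phi=(G+GVG)\Big\{&\bar F(\bar w+\phi)-\bar F(\bar w)-L\phi+yf_{p_*}\\
&+\sum_{h>l}\big[\lambda_h\sigma(\bar w+\phi)\dot W_h-\lambda_h^2\sigma'(\bar w+\phi)K_h\sigma(\bar w+\phi)\big]\Big\}.
\end{align*}
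Iterating, we write the coefficients of $\lambda^\bk$ and $y\lambda^\bk$ as sums of at most $C_k$ terms, indexed by rooted trees. The root is the point of observation, and the edges carry $G$ unless stated otherwise. The other vertices are of four kinds.
\begin{itemize}
\item A {\em noise vertex} of band $h>l$ with $j\ge0$ children multiplies them together, and by $\sigma^{(j)}(\bar w)\dot W_h/j!$.
\item A {\em counterterm} consists of a vertex $v$ and its parent $v'$, joined by an edge which carries $-K_h$. They multiply by $\sigma^{(j)}(\bar w)/j!$ and $\sigma^{(j'+1)}(\bar w)/j'!$, where $j$ and $j'$ count the remaining children of $v$ and $v'$.
\item A {\em background vertex} applies either $V$, or a term of degree at least $2$ in the expansion of $\bar F$.
\item The {\em source} is a leaf carrying $f_{p_*}$.
\end{itemize}
There are at most $k+1$ leaves, and hence at most $Ck$ vertices.

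We pass to Fourier variables, and call the frequency on an edge its momentum $p_e$. Let $\eta_v=(\eta_v^0,\eta_v^x)$ be the momentum leaving $v$, minus the momenta entering from its children, from its noise, or from $e_{p_*}$. The multiplier of $\sum_{h\le l}\lambda_h^2K_h$ is bounded by $N^C$. Using also (\ref{Vbound}), we see that the Fourier kernel of a vertex is bounded by $C_kN^C$ times
\begin{equation}\label{vertex}
\jp{\eta_v}^{-J}\quad\mbox{if $v$ is not a leaf},\qquad \jp{\eta_v^0}^{-1}\jp{\eta_v^x}^{-J}\quad\mbox{if $v$ is a leaf}.
\end{equation}
The weaker bound at the leaves comes from the factor $1_{\{t\ge0\}}$. This factor is redundant at the other vertices, because their children vanish for $t<0$.

{\em Step 3: pairings.} Let $Z$ be one of these sums of trees, differentiated $i\le r$ times in $x$. We shall prove that, for $z,z'\in[0,1]\times\bR^d$,
\begin{equation}\label{second}
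E|Z(z)|^2+\frac{E|Z(z)-Z(z')|^2}{|z-z'|^{2\vartheta'}}\le C_kN^{Ck}N_g^{2i}\jp{p_*}^{2r+2}\prod_{h>l}N_h^{-2\delta k_h},
\end{equation}
where $p_*=0$ if there is no source.

By Wick's formula, each second moment is a sum over two trees glued at the root, and over pairings of the noise vertices within each band. A pair of band $h$ carries a momentum $\zeta$, which is integrated against $\nu_h$. The increment is accounted for by a factor $\jp{p_e}^{\vartheta'}$ on each of the two edges at the root.

Suppose that a noise vertex $v'$ is paired with its child $v$. Their common edge then carries $\gamma_h\cdot G$. If $v'$ has $j'+1$ children, there are $j'+1$ choices for $v$, and the coefficient at $v'$ becomes $\sigma^{(j'+1)}(\bar w)/j'!$. These terms therefore combine exactly with the counterterms, into edges which carry
$$\Sigma_h=\gamma_h\cdot G-K_h.$$
After this operation, {\em no two paired vertices are adjacent}.

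In case (a), $\Sigma_h=0$. In cases (b) and (c), Lemma \ref{self} gives
$$|\hat\Sigma_h(q)|\le CN_h^{-2\delta}\jp q^{b/3-\delta}.$$
Conservation of momentum at $v'$ gives $\jp q\le C\jp{\eta_{v'}}\max_e\jp{p_e}$, the maximum being over the other edges at $v'$. If $v$ is a leaf, then $\eta_v=q$. We contract each edge carrying $\Sigma_h$ to a single unpaired vertex, which we call {\em marked}.

{\em Step 4: closed sets.} This step is needed only in case (a). Call a set of vertices {\em closed} if it is non-empty, connected, and a union of pairs. A non-empty intersection of closed sets is closed, so the minimal closed sets are disjoint.

In each minimal closed set, let $v'$ be the vertex nearest to the root. Let $v$ be its partner, and $e_0$ the edge leaving $v$. Since $v$ is a descendant of $v'$, the time $t=t_{v'}-t_v$ lies in $[0,1]$. Put $\theta_0(t)=\theta(t)-\theta(2t)$, and insert the identity
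$$1=\sum_{M=1,2,4,\dots}\theta_0(Mt),\qquad 0<t\le1,$$
in the covariance of this pair.

In the term with index $M$, the edge $e_0$ spans a time at most $2/M$. We may therefore replace its cutoff $\theta(t)$ by $\theta(Mt/2)$. By Lemma \ref{green}, this replaces $\omega(p_{e_0})$ by $\min(\omega(p_{e_0}),1/M)$. By Lemma \ref{cov}, the measure $\nu_h$ of this pair is replaced by a measure dominated by
\begin{equation}\label{locmeas}
CN_h^{-2\delta}M^{1-2H+4\delta}\jp{\tau/M}^{-2}\jp\xi^{4\delta}\,d\tau\,\mu(d\xi),
\end{equation}
and still supported in $|\xi|\le2N_h$.

{\em Step 5: integration.} We now take absolute values. Since $|\zeta|\ge N_h^{1/2}$ on the support of $\nu_h$,
$$\nu_h\le CN_h^{-2\delta}|\tau|^{1-2H}\jp\tau^{4\delta}\jp\xi^{4\delta}\,d\tau\,\mu(d\xi).$$
The number of pairs and marked vertices of band $h$ is $k_h$, which gives the last product in (\ref{second}). The $i$ derivatives on each tree cost at most $C_k(N_g\jp{p_*}\prod_v\jp{\eta_v^x})^i$, the product being over that tree.

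At a noise vertex, $\jp\xi\le C\jp{\eta_v^x}\prod_{e\ni v}\jp{p_e}$. At a leaf with outgoing edge $e$, we have $\jp{\eta_v^0}\le C\jp\tau\jp{p_e}$ for a noise vertex, and $\jp{\eta_v^0}\le C\jp{p_*}\jp{p_e}$ for the source. A leaf attached to an edge $\Sigma_h$ is handled by the spare power $\jp q^{-\delta}$. We can thus gain $\jp\xi^{-5\delta}$ for each pair and $\jp{\eta_v^0}^{-\delta}$ for each leaf. The price is $\jp{p_e}^{11\delta}$ per edge, $\jp\tau^{2\delta}$ per pair, $\jp{p_*}$ per source, and $\jp{\eta_v^x}$ per vertex. After these losses, and those caused by the derivatives and by $\Sigma_h$, the weights (\ref{vertex}) are integrable in $\eta_v$.

It remains to bound the integral over the momenta of the pairs, uniformly in the $\eta_v$. When one such momentum moves by a unit, the integrand changes by a bounded factor. By (\ref{hyp}), we may therefore replace $\mu(d\xi)$ by $\jp\xi^{a_1-d}d\xi$, and $|\tau|^{1-2H}$ by $\jp\tau^{1-2H}$. Each pair now has weight at most $C\mathsf m(\zeta)$, except for the pairs modified in Step 4. By (\ref{locmeas}), each of those has the weight $\jp\xi^{a_1-d-\delta}$, times a measure in $\tau$ of mass at most $CM^{a_0}$.

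In cases (b) and (c), the required bound is Proposition \ref{open}(ii).

In case (a), the momenta of the pairs in a minimal closed set flow only along the edges of that set. We integrate them first, using Proposition \ref{closed}. The result is at most $C\sum_MM^{a_0+a_2-1}<\infty$, uniformly in all other momenta. What is left is the integral for the tree in which each minimal closed set is contracted to an unpaired vertex. This tree has no closed set, so Proposition \ref{open}(i) applies. This proves (\ref{second}).

The field $Z$ is a polynomial of degree at most $k$ in a Gaussian field, so its moments of all orders are comparable. It is supported in a fixed ball in $x$. Kolmogorov's criterion turns (\ref{second}) into bounds in $C^\vartheta$ and in $Y$. Finally, $\jp{p_*}^{r+1-J}$ is integrable, which gives the bound in $Y^\sharp$. $\Box$

\section{The diagrams}

A {\em diagram} is a finite tree $\cT$ with $j$ disjoint pairs of vertices, such that no two paired vertices are adjacent. The $i$-th pair has a momentum $\zeta_i=(\tau_i,\xi_i)$, which flows along the path joining its two vertices. The edge $e$ then carries
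$$p_e=\ell_e(\zeta_1,\dots,\zeta_j)+q_e,$$
where $\ell_e$ is a linear form with coefficients $0,\pm1$, and $q_e\in\bR^{1+d}$ is fixed. Constants in this section may depend on the diagram, but not on the $q_e$.

Let $\cG$ be the graph obtained by identifying the two vertices of each pair. No edge of $\cG$ joins a vertex to itself. The forms $\ell_e$ parametrize the flows on $\cG$. A set $B$ of $j$ edges is a {\em basis} if its forms are independent, that is, if its complement is a spanning tree of $\cG$. The change of variables to a basis has determinant $\pm1$, and every $\ell_e$ is a combination of the basis forms with coefficients $0,\pm1$.

The number of independent cycles of $\cG$ in a set $S$ of edges is
$$\cyc(S)=j-\mathrm{rank}\{\ell_e:e\notin S\}.$$
Suppose that $S$ is connected in $\cG$ and meets $m$ pairs and $i$ unpaired vertices. In $\cT$, these $2m+i$ vertices and the edges of $S$ form a forest, with $c\ge1$ components. Thus $|S|=2m+i-c$ and $\cyc(S)=|S|-m-i+1$, which gives
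\begin{equation}\label{count}
|S|=2\,\cyc(S)+i+c-2.
\end{equation}
In particular, $|S|\ge2\,\cyc(S)$ unless $S$ is the set of edges of a closed set.

A {\em sector} is a region $\{P_e\le\jp{p_e}<2P_e\mbox{ for all }e\}$, with dyadic numbers $P_e\ge1$. In each sector we choose a basis $B$ greedily, running through the edges in increasing order of $P_e$. For $S_x=\{e:P_e>x\}$, we then have
\begin{equation}\label{greedy}
|B\cap S_x|=\cyc(S_x),\qquad\mbox{and so}\qquad \prod_{e\in B}P_e=\exp\int_1^\infty\cyc(S_x)\frac{dx}x.
\end{equation}

\begin{lemma}\label{sector}
The integral of $\prod_i\mathsf m(\zeta_i)\prod_e\omega(p_e)$ over a sector is at most
$$C\prod_eP_e^\delta\prod_{e\in B}P_e^b.$$
\end{lemma}

\noindent{\bf Proof:} Restrict further to $\jp{\xi_i}\sim X_i$ and $\jp{\tau_i}\sim X_i'$, with $X_i,X_i'$ dyadic. Because of the spare powers $\delta$ in $\mathsf m$, it suffices to bound each piece with the weight $\prod_iX_i^{a_1-d}X_i'^{\,a_0-1}$, uniformly in these numbers.

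Fix the $\tau_i$, and let $\xi^e$ be the spatial part of $p_e$. On our region,
$$1\le C\exp\Big(-\frac12\sum_i\frac{|\xi_i|^2}{X_i^2}-\frac12\sum_e\frac{|\xi^e|^2}{P_e^2}\Big).$$
The right side is at most $C\cV^d$ times a Gaussian probability density with covariance $Q^{-1}\otimes I_d$, where
$$Q=\mathrm{diag}(X_i^{-2})+\sum_eP_e^{-2}\ell_e\otimes\ell_e,\qquad \cV=(\det Q)^{-1/2}\le\prod_iX_i.$$
Let $\omega_e=\omega(p_e)1_{\{|\xi^e|\le2P_e\}}$. Since $a_1\le d$, the spatial integral with its weight is at most
\begin{equation}\label{gauss}
C\,\cV^{a_1}\,E\prod_e\omega_e,
\end{equation}
the expectation being taken under this Gaussian law.

Let $e_1,\dots,e_j$ be {\em any} ordered basis. Given $\xi^{e_1},\dots,\xi^{e_{i-1}}$, the vector $\xi^{e_i}$ is Gaussian with a deterministic covariance $y_i^2I_d$, and
\begin{equation}\label{widths}
y_i\le P_{e_i},\qquad y_1\cdots y_j=\cV.
\end{equation}
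We bound $\omega_e$ by $1$ outside the basis, and apply Lemma \ref{spheres}(i) to $e_j,\dots,e_1$ in turn. This gives
\begin{equation}\label{onegain}
E\prod_e\omega_e\le C\,\cV^{-1}\prod_eP_e^\delta.
\end{equation}
Since $a_1\ge1$, (\ref{widths}) for the basis $B$ gives $\cV^{a_1-1}\le\prod_BP_e^{a_1-1}$.

Finally, the $\tau_i$ range over a set of volume at most $C\min(\prod_iX_i',\prod_BP_e)$. With the weight $\prod_iX_i'^{\,a_0-1}$, this contributes at most $C\prod_BP_e^{a_0}$. $\Box$

\begin{proposition}\label{open}
Let $\cT$ be a diagram with an unpaired root $o$, in which some other unpaired vertices may be marked. Suppose that either

(i) $\cT$ has no closed set and no marked vertex; or

(ii) we are in case (b) or (c), so that $b<3/2$.

\noindent Then
$$\int\prod_i\mathsf m(\zeta_i)\prod_e\frac{\omega(p_e)}{\jp{p_e}^{1-11\delta}}\prod_{e\ni o}\jp{p_e}^{\vartheta'}\prod_{v\ \mathrm{marked}}\max_{e\ni v}\jp{p_e}^{b/3}\,d\zeta\le C.$$
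\end{proposition}

\noindent{\bf Proof:} By Lemma \ref{sector} and (\ref{greedy}), a sector contributes at most
\begin{equation}\label{layer}
C\prod_eP_e^{12\delta}\,\exp\int_1^\infty\mathsf d(S_x)\frac{dx}x,
\end{equation}
where
$$\mathsf d(S)=-|S|+b\,\cyc(S)+\frac b3\mk(S)+\vartheta'\#\{e\in S:e\ni o\},$$
and $\mk(S)$ is the number of marked vertices met by $S$. It suffices to show that $\mathsf d(S)\le-13\delta|S|$. Indeed, (\ref{layer}) is then at most $C\prod_eP_e^{-\delta}$, which is summable. By additivity, we may assume that $S$ is non-empty and connected in $\cG$.

Under (i), and also under (ii) when $S$ meets the root, (\ref{count}) gives $|S|\ge2\,\cyc(S)+\mk(S)$. Hence $\mathsf d(S)\le-(s_0-\vartheta')|S|$.

In the remaining situation, (\ref{count}) gives $|S|\ge2\,\cyc(S)+\mk(S)-1$. We claim that
$$2|S|\ge3\,\cyc(S)+\mk(S).$$
This follows at once if $\cyc(S)+\mk(S)\ge2$. Otherwise it holds because $|S|\ge1$, and because a cycle has at least two edges. Therefore $\mathsf d(S)\le-(1-2b/3)|S|$. $\Box$

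\vspace{3mm}
A closed set with $j$ pairs has only $2j-1$ edges, and the same count gives the exponent $1-2s_0j$. This is positive when $s_0$ is small. The next result recovers the missing power: $a_0$ from the time variable, and $a_2$ from the space variables.

\begin{proposition}\label{closed}
Let $\cT$ be a diagram which is closed and has no smaller closed subset. Let $e_0$ be an edge, $M\ge1$, and $\tau_1\in\bR$. Put $\tilde\omega_{e_0}=\min(\omega(p_{e_0}),1/M)$, and $\tilde\omega_e=\omega(p_e)$ for $e\neq e_0$. Then, uniformly in $\tau_1$,
$$\int\jp{\xi_1}^{a_1-d-\delta}\prod_{i\ge2}\mathsf m(\zeta_i)\prod_e\frac{\tilde\omega_e}{\jp{p_e}^{1-11\delta}}\,d\xi_1\,d\zeta_2\cdots d\zeta_j\le CM^{a_2-1}.$$
\end{proposition}

\noindent{\bf Proof:} Paired vertices are not adjacent, so $j\ge2$. We fix a sector and follow the proof of Lemma \ref{sector}, with $\omega_e=\tilde\omega_e1_{\{|\xi^e|\le2P_e\}}$. We make three improvements.

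{\em The temporal integral.} Only $j-1$ variables $\tau_i$ are integrated. Some $j-1$ of the forms in $B$ are independent as functions of these variables. The temporal integral is therefore at most $C(\min_eP_e)^{-a_0}\prod_BP_e^{a_0}$.

{\em The edge $e_0$.} This edge is not a cycle of $\cG$, so some basis avoids it. Using that basis in (\ref{onegain}), we get
\begin{equation}\label{gainM}
E\prod_e\omega_e\le CM^{-1}\cV^{-1}\prod_eP_e^\delta.
\end{equation}

{\em Two spheres.} Suppose that $a_2>0$, so that $d\ge3$. Express the forms of the $j-1$ edges outside $B$ in the basis $B$. Every edge of $B$ occurs in one of these expressions, since otherwise it would be a cycle by itself. As $B$ has $j$ elements, some edge $e_*\notin B$ involves at least two edges of $B$. Among them, let $e_j$ be one with the largest $P_e$, and let $e_{j-1}$ be another. Order $B$ so that these two come last.

Given $\xi^{e_1},\dots,\xi^{e_{j-1}}$, we have $\xi^{e_*}=\pm(\xi^{e_j}-c)$. Here $c$ equals $\pm\xi^{e_{j-1}}$ plus a function of the earlier variables. We apply part (iii) of Lemma \ref{spheres} to $\xi^{e_j}$, then part (ii) to $\xi^{e_{j-1}}$, and part (i) to the others. This gives
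\begin{equation}\label{gain2}
E\prod_e\omega_e\le C\,\cV^{-1}\,\frac{P_{e_j}P_{e_*}}{y_j^2\,y_{j-1}}\prod_eP_e^\delta.
\end{equation}

We insert in (\ref{gauss}) the geometric mean of (\ref{gainM}) and (\ref{gain2}), with exponents $1-a_2$ and $a_2$. Each $y_i$ then appears with a non-negative exponent, because $a_1-1-2a_2=3-a_1>0$. By (\ref{widths}), the spatial integral is at most
$$CM^{a_2-1}\Big(\frac{P_{e_*}}{P_{e_j}P_{e_{j-1}}}\Big)^{a_2}\prod_{e\in B}P_e^{a_1-1}\prod_eP_e^\delta.$$
If $a_2=0$, the same bound, without the bracket, follows from (\ref{gainM}) alone.

The sector thus contributes at most $M^{a_2-1}$ times (\ref{layer}), where now
$$\mathsf d(S)=-|S|+b\,\cyc(S)-a_01_{\{S=\mathsf E\}}+a_2\big(1_{\{e_*\in S\}}-1_{\{e_j\in S\}}-1_{\{e_{j-1}\in S\}}\big),$$
and $\mathsf E$ is the set of all edges. We check that $\mathsf d(S)\le-\frac23s_0|S|$ for each $S=S_x$.

If $S=\mathsf E$, then $a_0+a_2\ge b-1=1-2s_0$ and $j\ge2$ give
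$$\mathsf d(S)=1-2s_0j-a_0-a_2\le-2s_0(j-1)\le-\tfrac23s_0(2j-1).$$

If $S\ne\mathsf E$, then $|S|\ge2\,\cyc(S)$, by minimality and (\ref{count}). Hence $\mathsf d(S)\le-s_0|S|$, unless the last term of $\mathsf d(S)$ is positive. In that case $e_*\in S$ and $e_j\notin S$. By the choice of $e_j$, no edge occurring in the expression of $\ell_{e_*}$ belongs to $S$. Thus $\cyc(S)=\cyc(S\setminus\{e_*\})\le(|S|-1)/2$, and
$$\mathsf d(S)\le-s_0|S|-b/2+a_2\le-s_0|S|.$$
Summing over the sectors completes the proof. $\Box$

\appendix

\section{Some useful inequalities}

\begin{lemma}\label{green}
We have $|\hat G(p)|\le C\jp p^{-1}\omega(p)$. If the cutoff $\theta(t)$ in $G$ is replaced by $\theta(Mt/2)$, with $M\ge1$, then $\omega(p)$ may be replaced by $\min(\omega(p),1/M)$.
\end{lemma}

\noindent{\bf Proof:} Clearly $|\hat G(p)|\le C\jp\xi^{-1}$. Two integrations by parts in $t$ give $|(|\xi|^2-\tau^2)\hat G(p)|\le C$. We use the first bound if $||\tau|-|\xi||\le1$, and the second one otherwise. With the new cutoff, the transform is $(M/2)^{-2}\hat G(2p/M)$. This is at most $C(M+|p|)^{-1}(M+||\tau|-|\xi||)^{-1}$. $\Box$

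\vspace{2mm}
Write $\gamma_h(t,x)=\int e^{i\xi\cdot x}\Gamma_h(t,\xi)\mu(d\xi)$, and let $a_0'=2-2H+4\delta$.

\begin{lemma}\label{cov}
For $h\ge1$, $M\ge1$ and $i=0,1$,
$$\Big|\int e^{-it\tau}\,t^i\,\theta_0(Mt)\Gamma_h(t,\xi)\,dt\Big|\le CN_h^{-2\delta}\jp\xi^{4\delta}M^{a_0'-1-i}\jp{\tau/M}^{-2}.$$
\end{lemma}

\noindent{\bf Proof:} We have $\Gamma_h(t,\xi)=\int e^{it\tau}\psi(\tau)d\tau$, with $\psi=c_H|\tau|^{1-2H}\varphi_h|\hat\rho(\eps\cdot)|^2$. Uniformly in $\eps$,
$$|\partial_\tau^m\psi|\le C_mN_h^{-2\delta}\jp\xi^{4\delta}|\tau|^{1-2H-m}\jp\tau^{4\delta}.$$
Split the integral smoothly at $|\tau|=1/t$, and integrate by parts in the outer region. This gives
$$|\partial_t^m\Gamma_h|\le C_mN_h^{-2\delta}\jp\xi^{4\delta}t^{-a_0'-m},\qquad 0<t\le2.$$
Since $\theta_0(Mt)$ is supported where $t\sim1/M$, the claim follows by integrating by parts twice in $t$. $\Box$

\begin{lemma}\label{spheres}
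Let $Z$ be a Gaussian vector in $\bR^d$ with any mean and covariance $y^2I_d$. For $c\in\bR^d$, $P\ge1$ and $\tau\in\bR$, let
$$\omega(\xi)=1_{\{|\xi-c|\le2P\}}\jp{|\xi-c|-|\tau|}^{-1},$$
and define $\omega'$ in the same way from $c',P',\tau'$. Then:

(i) $E\,\omega(Z)\le Cy^{-1}\log(2P)$;

(ii) $E[\omega(Z)|Z-c'|^{-1}]\le Cy^{-2}\log(2P)$, if $d\ge3$;

(iii) $E[\omega(Z)\omega'(Z)]\le Cy^{-3}PP'|c-c'|^{-1}\log(2P)\log(2P')$, if $d\ge3$.
\end{lemma}

\noindent{\bf Proof:} The part of any sphere inside a ball of radius $X$ has area at most $CX^{d-1}$. Hence the integral of the density of $Z$ over a sphere is at most $C/y$. For $d\ge3$, the integral with the extra factor $|\xi-c'|^{-1}$ is at most $C/y^2$, as one sees by treating $|\xi-c'|\le y$ and $|\xi-c'|>y$ separately. Integrating over the radii of the spheres centered at $c$ gives (i) and (ii).

For (iii), choose the first axis parallel to $c-c'$, and condition on the last $d-3$ coordinates. In the remaining three variables, the density is at most $Cy^{-3}$. Let $\varrho=|\xi-c|$ and $\varrho'=|\xi-c'|$, and let $\phi$ be the angle around the axis. The three-dimensional volume element is $\varrho\varrho'|c-c'|^{-1}d\varrho\,d\varrho'\,d\phi$, and (iii) follows by integration. $\Box$

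\section{The Fourier transform of $\Sigma_h$}

\begin{lemma}\label{self}
In cases (b) and (c), if $\delta$ is small, then for $h\ge1$,
$$|\hat\Sigma_h(q)|\le CN_h^{-2\delta}\jp q^{b/3-\delta}.$$
\end{lemma}

\noindent{\bf Proof:} Let $q=(\tau,\eta)$. The Fourier transform of $\gamma_h\cdot G$ at $q$ is $\int I_\xi(\tau,|\eta-\xi|)\mu(d\xi)$, where
$$I_\xi(\tau,\varrho)=\frac{\Psi_\xi(\tau-\varrho)-\Psi_\xi(\tau+\varrho)}{2i\varrho},\qquad \Psi_\xi(\tau)=\int_0^\infty e^{-it\tau}\theta(t)\Gamma_h(t,\xi)\,dt.$$
In case (c), this is $\hat\Sigma_h(q)$. In case (b), we subtract its value at $q=0$.

We omit the factor $N_h^{-2\delta}$. Summing Lemma \ref{cov} over dyadic $M$ gives
$$|\Psi_\xi(\tau)|\le C\jp\xi^{4\delta}\jp\tau^{a_0'-1},\qquad |\Psi_\xi'(\tau)|\le C\jp\xi^{4\delta}\jp\tau^{a_0'-2}.$$
Recall that $a_0'+4\delta\le a_0$. As in Section 4, we may replace $\mu$ by $\jp\xi^{a_1-d}d\xi$ when integrating the bounds below.

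For $|\xi|\ge4\jp q$, we have
$$|I_\xi(\tau,|\eta-\xi|)|\le C|\xi|^{a_0-2},\qquad |I_\xi(\tau,|\eta-\xi|)-I_\xi(0,|\xi|)|\le C\jp q|\xi|^{a_0-3}.$$
We use the first bound in case (c), where $b<1$, and the second in case (b). In both cases this region contributes at most $C\jp q^{b-1}$.

For $|\xi|\le4\jp q$, we use
$$|I_\xi(\tau,\varrho)|\le C\jp q^{4\delta}\jp\varrho^{-1}\jp{|\tau|-\varrho}^{a_0-1}.$$
Integrating over spheres centered at $\eta$, we see that the piece $\jp\xi\sim X$, $\jp{\eta-\xi}\sim P$ contributes at most
$$C\jp q^{4\delta}X^{a_1-d}\min(X,P)^{d-1}P^{a_0-1}\le C\jp q^{4\delta}P^{b-1}.$$
The subtracted term is treated in the same way. Summing over dyadic $X,P\le C\jp q$, we obtain the bound $C\jp q^{\max(b-1,0)+5\delta}$. Since $0<b<3/2$, we have $\max(b-1,0)<b/3$, and the lemma follows. $\Box$

\end{document}
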